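\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\def\Tc{\mathcal{T}}
\def\Qc{\mathcal{Q}}
\def\Pc{\mathcal{P}}
\def\Ec{\mathcal{E}}
\def\ERT{\mathcal{ERT}}
\def\RT{\mathcal{RT}}
\def\X{\mathbb{X}}
\def\W{\mathbb{W}}
\def\R{\mathbb{R}}
\def\M{\mathbb{M}}
\def\N{\mathbb{N}}
\def\s{\sigma}
\def\g{\gamma}
\def\Om{\Omega}
\def\Gd{\Gamma_D}
\def\Gn{\Gamma_N}
\def\Eh{\hat E}
\def\xh{\hat x}
\def\zh{\hat z}
\def\dvr{\operatorname{div}}
\def\curl{\operatorname{curl}}
\def\tr{\operatorname{tr}}
\def\dev{\operatorname{dev}}

\begin{document}

\title{Arbitrary order multipoint stress mixed finite element methods for elasticity on hexahedral grids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

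\begin{abstract}
For every $k\ge1$ we construct a multipoint stress mixed finite element method for weakly symmetric linear elasticity on trilinear hexahedral grids. Gauss--Lobatto quadrature permits local elimination of stress and rotation, leaving a symmetric positive definite system for a discontinuous displacement of degree $k-1$. For $k=1$ on cuboids this is the MSMFE-1 method of Yazici and Yotov. For $k\ge2$ we prove stability on every shape-regular grid, with no macroelement structure and no restriction on the traction boundary. The proof rests on a rigidity property of trilinear hexahedra. For $k=1$ we prove stability on fine smooth grids, under one condition that follows from either of the two previously required. On smooth grids the method converges with order $k$ and the displacement superconverges with order $k+1$. On general grids, for $k\ge2$, the stress and displacement converge with orders $k-1$ and $k$, which are optimal for the spaces. We also prove estimates that are uniform in the incompressible limit, on parallelepipeds for the method itself and on general hexahedra for a variant with a cell pressure.
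\end{abstract}

\section{Introduction}

Stress-displacement mixed finite element (MFE) methods for elasticity balance momentum on each element and produce continuous tractions \cite{BBF}. Imposing symmetry through a rotation multiplier keeps their spaces simple \cite{Stenberg88,AFW,Awanou}, but the algebraic system is large and indefinite. Multipoint stress mixed finite element (MSMFE) methods use a quadrature rule under which stress and rotation can be eliminated one vertex at a time. They were introduced on simplices \cite{AKNY1} and quadrilaterals \cite{AKNY2}, following the multipoint flux MFE method \cite{WY,IWY} and the multipoint stress approximation \cite{Nordbotten}. Second order variants on simplices are given in \cite{BFNY}. For Darcy flow, multipoint methods of every order on smooth quadrilateral and hexahedral grids are obtained in \cite{AKLY} from the enhanced Raviart--Thomas spaces $\ERT_{k-1}$.

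The closest earlier work is that of Yazici and Yotov \cite{YY}. Their MSMFE-1 method uses $\ERT_0\times\Qc_0\times\Qc_1$ on cuboid grids. They prove first order convergence and second order displacement superconvergence under two assumptions: (A1) no element has more than one face on the traction boundary, and (A2) the grid can be conformingly agglomerated into macroelements with two or three elements in each direction. They observe locking-free behavior numerically, and they name higher order and hexahedral elements as possible extensions.

In this paper we carry out both extensions. The MSMFE-$k$ method uses $\ERT_{k-1}\times\Qc_{k-1}\times\Qc_k$ with continuous rotations, and takes its stress space and quadrature rule from \cite{AKLY}. For $k\ge2$ it is stable on every shape-regular hexahedral grid, including grids with non-planar faces, and neither (A1) nor (A2) is needed. For $k=1$ it is stable on sufficiently fine smooth grids under a single condition, which in the setting of \cite{YY} follows from (A1) alone or from (A2) alone. Our main result, Theorem~\ref{thm:error}, gives order $k$ for all variables and superconvergence of order $k+1$ on smooth grids. On general grids it gives order $k-1$ for the stress and rotation and, under elliptic regularity, order $k$ for the displacement. The loss in the stress cannot be avoided with this stress space. If an element has two adjacent traction faces, the equations need not determine the rotation on their common edge, and the rotation estimate omits the elements touching that edge.

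The stability proof in \cite{YY} builds an auxiliary $H(\curl)$-conforming space. We use mesh-dependent norms instead, as Stenberg did in \cite{Stenberg88}, and read the inf-sup condition as a discrete Korn inequality, cf.\ \cite{Brenner}. The new ingredient is Lemma~\ref{lem:rigid}: on any trilinear hexahedron, the strain values detected by the interior stress degrees of freedom determine the displacement up to a rigid motion.

In the incompressible limit the quadrature rule admits checkerboard stresses, similar to the spurious pressures of the $\Qc_1\times\Pc_0$ Stokes element \cite{JP}. The discrete volumetric constraint of a related lowest order scheme is studied in \cite{FZ} for the purpose of preconditioning. We prove that on parallelepipeds the displacement, the rotation, and a local projection of the stress converge uniformly in the Lam\'e coefficient $\lambda$. On general hexahedra we obtain uniform estimates for a variant with an additional cell pressure. Finally, stability of the lowest order spaces without quadrature is posed as an open problem in \cite{YY}. We prove it for fine cuboid grids covered by $3\times3\times3$ blocks.

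Section 2 introduces the problem, the spaces, and the quadrature rule. Section 3 treats the method and its stability, and Section 4 the error estimates. Nearly incompressible materials are the subject of Section 5, and exact integration that of Section 6.

\section{The model problem and its MFE approximation}

Let $\Om\subset\R^3$ be a bounded connected Lipschitz polyhedron whose boundary is split into $\Gd$, of positive area, and $\Gn$. Let $\M$ be the space of $3\times3$ matrices and $\N$ its skew-symmetric subspace. The divergence acts on rows. We write $(\cdot,\cdot)_G$, $\|\cdot\|_G$, $\|\cdot\|_{j,G}$, and $|\cdot|_{j,G}$ for the $L^2(G)$ product and norm and the $H^j(G)$ norm and seminorm, and drop $G$ when $G=\Om$. Constants $c,C>0$ may depend on $\Om$, $\Gd$, $k$, the material, and the regularity constants of the grid, but not on $h$. The relation $a\sim b$ means $cb\le a\le Cb$.

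The compliance tensor $A(x):\M\to\M$ is symmetric, bounded, and uniformly positive definite, and it preserves symmetric matrices. Set
$$
\X=\{\tau\in H(\dvr;\Om,\M):\tau n=0\text{ on }\Gn\},\quad V=L^2(\Om,\R^3),\quad \W=L^2(\Om,\N).
$$
Given $\mathbf f\in V$, the stress, displacement, and rotation $(\s,u,\g)\in\X\times V\times\W$ solve
\begin{equation}\label{weak}
(A\s,\tau)+(u,\dvr\tau)+(\g,\tau)=0,\qquad(\dvr\s,v)=(\mathbf f,v),\qquad(\s,w)=0
\end{equation}
for all $(\tau,v,w)\in\X\times V\times\W$. The solution is unique \cite{AFW}. It has symmetric $\s$, $\nabla u=A\s+\g$, and $u=0$ on $\Gd$. A \emph{rigid motion} is an affine vector field with gradient in $\N$. We will often use that a skew-symmetric matrix is determined by its action on a plane:
\begin{equation}\label{skew}
|w|\le C(|wa|+|wb|)\qquad\forall w\in\N,\quad |a|=|b|=1,\quad|a\times b|\ge c.
\end{equation}

\subsection{Mixed finite element spaces}

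Let $\Tc_h$ be a conforming partition of $\Om$ into elements $E=F_E(\Eh)$ of diameter $h_E\le h$, where $\Eh=[-1,1]^3$ and $F_E$ is a trilinear bijection. We always assume shape regularity,
$$
|DF_E|\le Ch_E,\qquad J_E=\det DF_E\ge ch_E^3\qquad\text{on }\Eh.
$$
The grid is \emph{smooth} if, in addition, the derivatives of $F_E$ of order $j=2,3$ are bounded by $Ch_E^j$. These are the regular $h^2$-parallelepipeds of \cite{IWY}. Uniform refinements of any fixed hexahedral grid are smooth.

Each boundary face is a Dirichlet or a Neumann face. Interior and Dirichlet faces are called \emph{active}. Since $\Om$ is Lipschitz, the elements containing a given point are connected through faces containing it. Their number is bounded and their diameters are comparable, also to the diameters $h_f$ and $h_e$ of their faces and edges.

Let $\Pc_m$ and $\Qc_m$ denote the polynomials of degree at most $m$ in total and in each variable. Note that $p\circ F_E\in\Qc_m$ if $p\in\Pc_m$. The Raviart--Thomas space $\RT_{k-1}$ consists of the fields on $\Eh$ with $j$-th component in $\Qc_{k-1}+\xh_j\Qc_{k-1}$. The enhanced space is
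$$
\ERT_{k-1}=\RT_{k-1}+\curl(\xh\times\mathcal B^k),
$$
where $\mathcal B^k$ is spanned by the monomial vectors of $(\Qc_k)^3$ that are not in $\RT_{k-1}$. The following properties are proved in \cite[Section 2.4]{AKLY}.
\begin{enumerate}[label={\bf(E\arabic*)}]
\item\label{E1} $\dvr\ERT_{k-1}=\Qc_{k-1}$. The $j$-th component of a field has degree at most $k+1$ in $\xh_j$ and at most $k$ in the other variables.
\item\label{E2} The dimension is $3(k+1)^3$. A field is determined by its normal traces and the moments of its $j$-th component, $j=1,2,3$, against polynomials of degree at most $k-2$ in $\xh_j$ and at most $k$ in the other variables.
\end{enumerate}
With the transformations $\tau\circ F_E=J_E^{-1}\hat\tau DF_E^T$, $v\circ F_E=\hat v$, and $w\circ F_E=\hat w$, define
\begin{align*}
\X_h&=\{\tau\in\X:\text{ the rows of $\hat\tau$ are in }\ERT_{k-1}\ \ \forall E\},\\
V_h&=\{v\in V:\hat v\in\Qc_{k-1}(\Eh,\R^3)\ \ \forall E\},\\
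\W_h&=\{w\in\mathcal C(\bar\Om,\N):\hat w\in\Qc_k(\Eh,\N)\ \ \forall E\}.
\end{align*}
We write $\hat\tau_j\in\R^3$ for the $j$-th column of $\hat\tau$.

\subsection{A quadrature rule}

Let $L_k$ be the Legendre polynomial and $Z$ the set of the $k-1$ zeros of $L_k'$. The Gauss--Lobatto rule on $Z\cup\{\pm1\}$ is exact to degree $2k-1$, and its endpoint weight is $1/\beta$, where $\beta=k(k+1)/2$. We call the points $\zh\in(Z\cup\{\pm1\})^3$ and their images $z=F_E(\zh)$ \emph{nodes}. With the tensor product weights $\omega_{\zh}$, set
$$
(\varphi,\chi)_{Q,E}=\sum_{\zh}\omega_{\zh}J_E(\zh)\,\varphi|_E(z):\chi|_E(z),\qquad(\varphi,\chi)_Q=\sum_E(\varphi,\chi)_{Q,E},
$$
and let $\|\cdot\|_{Q,E}$ and $\|\cdot\|_Q$ be the associated seminorms.

\begin{lemma}\label{lem:dof}
The nodal values are unisolvent for $\ERT_{k-1}$. For $\tau$ in the local stress space,
$$
\|\tau\|_E^2\sim\|\tau\|_{Q,E}^2\sim h_E^{-1}\sum_{\zh}|\hat\tau(\zh)|^2.
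$$
\end{lemma}
\begin{proof}
If the nodal values vanish, then by \ref{E1} the $j$-th component vanishes on the planes $\xh_j\in Z\cup\{\pm1\}$. The normal traces are therefore zero. So are the moments in \ref{E2}, because their integrands have degree at most $2k-1$ in $\xh_j$. A dimension count gives unisolvence, and scaling gives the equivalences.
\end{proof}

Thus a choice of nodal values defines a member of $\X_h$ exactly when the outward fluxes $\pm\hat\tau_j(\zh)$, $\zh_j=\pm1$, cancel on interior faces and vanish on Neumann faces.

Call $\chi$ \emph{discrete} on $E$ if $J_E\,\chi\circ F_E$ is a polynomial of degree bounded in terms of $k$. For such $\chi$, and for $\varphi\in H^m(E)$ with $2\le m\le k+1$,
\begin{equation}\label{nodal}
\|\chi\|_{Q,E}\le C\|\chi\|_E,\qquad\|\varphi-\chi\|_{Q,E}\le C\big(\|\varphi-\chi\|_E+h_E^m|\varphi|_{m,E}\big).
\end{equation}
The first bound follows by scaling. For the second, insert an approximation of $\varphi$ from $\Pc_{m-1}$ and use $H^2\subset L^\infty$. Here and below, the Bramble--Hilbert lemma holds on $E$ with a uniform constant, since the Poincar\'e inequality can be pulled back to $\Eh$ and iterated.

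\section{The multipoint stress mixed finite element method of order $k$ (MSMFE-$k$)}

The method seeks $(\s_h,u_h,\g_h)\in\X_h\times V_h\times\W_h$ with
\begin{align}
(A\s_h,\tau)_Q+(u_h,\dvr\tau)+(\g_h,\tau)_Q&=0,&&\tau\in\X_h,\label{m1}\\
(\dvr\s_h,v)&=(\mathbf f,v),&&v\in V_h,\label{m2}\\
(\s_h,w)_Q&=0,&&w\in\W_h.\label{m3}
\end{align}

Two kinds of edges play a role. An edge is \emph{free} if it is the intersection of two Neumann faces of one element. We let $\Om_h$ be the union of the elements that do not touch a free edge, so that $\Om_h=\Om$ under (A1). An edge is \emph{braced} if it lies in no Neumann face, or if the grid is cuboid and the edge is the intersection of two active faces of one element. The following condition is needed only for $k=1$.
\begin{itemize}
\item[\bf(B)] One can mark a vertex $z_f$ of each active face $f$ so that, for every $E$, the marked vertices of the faces of $E$ lie on a connected union of braced edges of $E$.
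\end{itemize}
Our standing hypothesis is:
\begin{itemize}
\item[\bf(H)] Either $k\ge2$; or $k=1$, the grid is smooth and satisfies (B), and $h$ is sufficiently small.
\end{itemize}

\begin{remark}
Condition (B) is trivial if $\Gn=\emptyset$. On cuboid grids it follows from (A1), because the edges of $E$ not contained in its Neumann face connect all its vertices. On any hexahedral grid it follows from (A2): mark a vertex interior to the macroelement or, if $f$ lies on a macroelement face, interior to that face.

Some condition is necessary for $k=1$. Consider a single layer of cuboids with $\Gd=\{x_1=0\}$ and Neumann faces normal to $x_3$. If $v=(0,0,v_3)$ depends only on $x_1$, then a suitable choice of $w_{31}=-w_{13}$ annihilates all the residuals in Lemma~\ref{lem:res} below, so the method is singular.
\end{remark}

\subsection{Well-posedness of the MSMFE-$k$ method}

On an active face $f$ of $E$, let $[\varphi]=\varphi|_E-\varphi|_{E'}$ if $f$ is shared with $E'$, and $[\varphi]=\varphi|_E$ if $f$ is a Dirichlet face. Define
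\begin{gather*}
\|v\|_{1,h}^2=\sum_E\|\nabla v\|_E^2+\sum_{f\text{ active}}h_f^{-1}\|[v]\|_f^2,\\
S(v,w)=\sup_{0\ne\tau\in\X_h}\frac{(\dvr\tau,v)+(\tau,w)_Q}{\|\tau\|},\qquad|w|_*=S(0,w).
\end{gather*}

\begin{theorem}\label{thm:infsup}
If (H) holds, then
\begin{equation}\label{infsup}
\|v\|+\|v\|_{1,h}+|w|_*+\|w\|_{\Om_h}\le C\,S(v,w)\qquad\forall(v,w)\in V_h\times\W_h.
\end{equation}
\end{theorem}

We prepare the proof with four lemmas. For the face $f=F_E(\{\xh_j=\pm1\})$, set
$$
t_{E,f}=\pm\partial_jF_E,\qquad\nu_{E,f}=\pm J_EDF_E^{-T}\mathbf e_j,\qquad d_f=[t_{\cdot,f}].
$$
The vector $\nu_{E,f}$ is an outward normal, and $\nu_{E',f}=-\nu_{E,f}$. Since $t_{E,f}\cdot\nu_{E,f}=J_E$, we have $|d_f|\sim h_f$, and the angle between $d_f$ and the tangent plane of $f$ is bounded below.

\begin{lemma}\label{lem:res}
For $(v,w)\in V_h\times\W_h$, define the residuals
$$
\rho_{E,j}=(w-\nabla v)\,\partial_jF_E,\qquad\rho_f=[(w-\nabla v)\,t_{\cdot,f}+\beta v].
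$$
Then, with inner sums taken over nodes,
\begin{equation}\label{res}
S(v,w)^2\sim\sum_Eh_E\sum_{j=1}^3\ \sum_{\zh_j\in Z}|\rho_{E,j}(z)|^2+\sum_{f\text{ active}}h_f\sum_{z\in f}|\rho_f(z)|^2 .
\end{equation}
In particular, $|(\dvr\tau,v)|\le C\|\tau\|\,\|v\|_{1,h}$ for $\tau\in\X_h$.
\end{lemma}
\begin{proof}
Integrate $(\dvr\tau,v)_E=\sum_j(\partial_j\hat\tau_j,\hat v)_{\Eh}$ by parts. By \ref{E1}, the volume and face integrands have degree at most $2k-1$ in each variable, so the Gauss--Lobatto rule is exact for them. Hence
\begin{equation}\label{sbp}
(\dvr\tau,v)_E+(\tau,w)_{Q,E}=\sum_{j=1}^3\Big(\sum_{\zh}\omega_{\zh}\,\hat\tau_j\cdot\rho_{E,j}+\beta\sum_{\zh_j=\pm1}\omega_{\zh}\,\zh_j\,\hat\tau_j\cdot\hat v\Big).
\end{equation}
Sum over $E$. An interior degree of freedom $\hat\tau_j(\zh)$, $\zh_j\in Z$, is multiplied by $\omega_{\zh}\rho_{E,j}(z)$, and a flux on an active face by $\omega_{\zh}\rho_f(z)$. These degrees of freedom are independent, so Lemma~\ref{lem:dof} gives \eqref{res}. The last claim follows by taking $w=0$ and scaling.
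\end{proof}

The next lemma shows that the interior residuals detect every non-rigid displacement, however distorted the element is. Subscripts on $F$, $y$, and $Y$ denote partial derivatives.

\begin{lemma}\label{lem:rigid}
Let $k\ge2$, let $F$ be trilinear with $\det DF\ne0$ on $\Eh$, and let $y\in\Qc_{k-1}(\Eh,\R^3)$. Suppose that, for all $i,j\in\{1,2,3\}$,
$$
\epsilon_{ij}=F_i\cdot y_j+F_j\cdot y_i
$$
vanishes at the nodes with $\zh_i,\zh_j\in Z$. Then $y=r\circ F$ for a rigid motion $r$.
\end{lemma}
\begin{proof}
Put $m=k-1$ and let $\ell$ be the monic polynomial of degree $m$ with zero set $Z$. The polynomial $F_1\cdot y_1$ has degrees at most $(m-1,m+1,m+1)$ and vanishes on a tensor grid of $m\times(m+2)\times(m+2)$ points. It is therefore zero, and by symmetry
\begin{equation}\label{diag}
F_i\cdot y_i\equiv0,\qquad i=1,2,3.
\end{equation}

The polynomial $\epsilon_{12}$ has degrees at most $(m,m,m+1)$. Let $Y(\xh_2,\xh_3)$ be the coefficient of $\xh_1^m$ in $y$. The leading coefficients in $\xh_1$ of \eqref{diag} for $i=1,2$ give
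$$
F_1\cdot Y=0,\qquad F_{12}\cdot Y_2=0.
$$
By the $\xh_2$-derivative of the first identity, the coefficient of $\xh_1^m$ in $\epsilon_{12}$ is
$$
F_1\cdot Y_2+mF_{12}\cdot Y=(m-1)F_{12}\cdot Y.
$$
By the second identity and $F_{122}=0$, this is a function $\alpha_{12}(\xh_3)$ of $\xh_3$ alone. Likewise, the coefficient of $\xh_2^m$ is a function $\alpha_{21}(\xh_3)$. Thus $\epsilon_{12}-\alpha_{12}\ell(\xh_1)-\alpha_{21}\ell(\xh_2)$ has degrees at most $(m-1,m-1,m+1)$. It vanishes on a grid of $m\times m\times(m+2)$ points, so
\begin{equation}\label{offdiag}
\epsilon_{12}=\alpha_{12}(\xh_3)\,\ell(\xh_1)+\alpha_{21}(\xh_3)\,\ell(\xh_2).
\end{equation}
The other off-diagonal entries have the same form.

Now $\partial_1\epsilon_{12}=\partial_2(F_1\cdot y_1)+F_2\cdot y_{11}=F_2\cdot y_{11}$. Together with the analogous identity for $\epsilon_{13}$ and the $\xh_1$-derivative of $F_1\cdot y_1=0$, this gives
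$$
DF^T\,y_{11}=\ell'(\xh_1)\,(0,\alpha_{12},\alpha_{13})^T .
$$
By Rolle's theorem, $\ell'$ has $m-1$ distinct zeros in $(-1,1)$. Since $DF$ is invertible on $\Eh$, $y_{11}$ vanishes on the corresponding $m-1$ planes. Its degree in $\xh_1$ is at most $m-2$, so $y_{11}\equiv0$, and then $\alpha_{12}=\alpha_{13}=0$. By symmetry and \eqref{offdiag}, all $\epsilon_{ij}$ vanish identically. This says that $y\circ F^{-1}$, defined locally, has zero symmetric gradient. Hence $y=r\circ F$ on an open set, and therefore on $\Eh$.
\end{proof}

The following inequality is of the type proved in \cite{Brenner}. We give the argument because our faces may be curved.

\begin{lemma}\label{lem:pk}
If $r$ is a rigid motion on each element, then
$$
\|r\|^2+\sum_E\|\nabla r\|_E^2\le C\Big(\sum_{f\text{ interior}}h_f^{-1}\|[r]\|_f^2+\|r\|_{\Gd}^2\Big).
$$
Moreover, $\|v\|\le C\|v\|_{1,h}$ for $v\in V_h$.
\end{lemma}
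\begin{proof}
Let $r^c$ be the continuous mapped trilinear function that takes one of the values of $r$ at each vertex. Since $r\circ F_E$ is trilinear, and the values of $r$ at a vertex differ by sums of jumps,
$$
\sum_E\big(h_E^{-2}\|r-r^c\|_E^2+\|\nabla(r-r^c)\|_E^2\big)\le C\sum_{f\text{ interior}}h_f^{-1}\|[r]\|_f^2 .
$$
The first claim follows from this, a scaled trace inequality, and Korn's inequality $\|r^c\|_1\le C(\|\nabla r^c+(\nabla r^c)^T\|+\|r^c\|_{\Gd})$. For the second, apply the first to the element means of $v$ and use the Poincar\'e inequality on each element.
\end{proof}

\begin{lemma}\label{lem:rot}
If $z$ is an endpoint of a braced edge $e$, then
\begin{equation}\label{braced}
h_e|w|\le C\sum_{f\supset e,\ f\text{ active}}|w\,d_f(z)|\qquad\forall w\in\N.
\end{equation}
Furthermore, $\|w\|_{\Om_h}\le C|w|_*$ for all $w\in\W_h$.
\end{lemma}
\begin{proof}
On a cuboid grid $d_f$ is normal to $f$, and \eqref{braced} follows from \eqref{skew}. Otherwise all faces containing $e$ are active. At the vertex $z$ of an element $E\supset e$ we have $\sum_{f\ni z}t_{E,f}\nu_{E,f}^T=J_EI$. For the one face in this sum that does not contain $e$, the vector $t_{E,f}$ is parallel to the direction $t_e$ of $e$. Summing over $E\supset e$ gives
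$$
\sum_{f\supset e}d_f\,\nu_f^T=\Big(\sum_{E\supset e}J_E\Big)I-t_e\,a^T
$$
for some vector $a$, where $\nu_f=\nu_{E,f}$ for the element $E$ that orients the jump. Multiply by $w$ on the left and by unit vectors orthogonal to $a$ on the right. Then \eqref{skew} yields \eqref{braced}.

For the second claim, take $v=0$ in \eqref{res}. It suffices to bound $h_E|w(z)|$ by the residuals at $z$, for each node $z$ not on a free edge. If two coordinates of $\zh$ are in $Z$, apply \eqref{skew} to the two interior residuals. If $z$ is interior to an edge, that edge lies in an active face $f$, and we apply \eqref{skew} to the edge direction and $d_f$.

Now let $z$ be a vertex, so that every element at $z$ has at least two active faces there. If some $E$ has a Dirichlet face $f\ni z$, let $f'\ni z$ be another active face of $E$. Then $d_f=t_{E,f}$ is tangent to $f'$ and $d_{f'}$ is transversal to it, so \eqref{skew} applies. If there is no Dirichlet face at $z$, the elements induce on a small sphere around $z$ a triangulated sphere or disc in which no triangle has two boundary sides. A triangulated disc without interior vertices always has such a triangle. Hence there is an interior edge at $z$, and \eqref{braced} applies.
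\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infsup}]
We have $|w|_*\le S(v,w)+C\|v\|_{1,h}$ by Lemma~\ref{lem:res}. In view of Lemmas~\ref{lem:pk} and \ref{lem:rot}, it remains to prove $\|v\|_{1,h}\le CS(v,w)$.

\emph{The case $k\ge2$.} The normalized maps $F=(F_E-F_E(0))/h_E$ lie in a compact set of trilinear maps with positive Jacobian. Consider the linear map that sends $y$ to the nodal values of $\epsilon_{ij}$ listed in Lemma~\ref{lem:rigid}. It depends continuously on $F$, and its kernel always has dimension six. Its least nonzero singular value is therefore bounded below. For $y=\hat v$, skew symmetry of $w$ gives $\epsilon_{ij}=-F_i\cdot\rho_{E,j}-F_j\cdot\rho_{E,i}$. Thus there is a piecewise rigid motion $r$ with
$$
\max_E|v-r|\le C\sum_j\sum_{\zh_j\in Z}|\rho_{E,j}(z)|.
$$
By \eqref{res}, $\|v-r\|_{1,h}\le CS(v,w)$. Since $r\in V_h$, also $S(r,w)\le CS(v,w)$. We may therefore assume that $v=r$.

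Fix an active face $f$. Let $m_f$ be the sum of the moduli of the residuals in \eqref{res} that belong to $f$ or to an adjacent element. Choose a node $z$ interior to $f$. The two tangential residuals and \eqref{skew} give $h_f|w(z)-\nabla r|\le Cm_f$ on each adjacent element. Then $\rho_f(z)$ gives $|[r](z)|\le Cm_f$. If $f$ is interior, continuity of $w$ also gives $h_f|[\nabla r]|\le Cm_f$.

If $f$ is a Dirichlet face, say $f=F_E(\{\xh_3=1\})$, take the node $\zh'=(\zh_1,1,1)$. At $z'$ we have
$$
\beta\,\partial_3F_E\cdot r=\partial_3F_E\cdot\rho_f,\qquad
\beta\,\partial_1F_E\cdot r=\partial_1F_E\cdot\rho_f+\partial_3F_E\cdot\rho_{E,1}.
$$
In addition, $z'-z=(1-\zh_2)\partial_2F_E$, so $\partial_2F_E\cdot r(z')=\partial_2F_E\cdot r(z)$. Hence $|r(z')|\le Cm_f$, and so $|\nabla r\,\partial_2F_E(\zh)|\le Cm_f$. Exchanging the first two variables and using \eqref{skew}, we again obtain $h_f|[\nabla r]|\le Cm_f$.

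On every active face we now have $h_f^{-1}\|[r]\|_f^2\le Ch_fm_f^2$. Summation, \eqref{res}, and Lemma~\ref{lem:pk} finish this case.

\emph{The case $k=1$.} Here $\rho_f=w\,d_f+[v]$. Let $x_E$ and $x_f$ be the images of the centers of $\Eh$ and of its faces. Smoothness gives $t_{E,f}=x_f-x_E+O(h_E^2)$. For a braced edge $e$ with endpoints $z,z'$, set
$$
m_e=\sum_{f\supset e,\ f\text{ active}}\big(|\rho_f(z)|+|\rho_f(z')|+h_e|[v]|\big).
$$
Apply \eqref{braced} first to $w(z)$ and $w(z')$, and then to their difference, using $d_f(z)-d_f(z')=O(h_e^2)$. This gives
\begin{equation}\label{edge}
h_e^2\big(|w(z)|+|w(z')|\big)+h_e|w(z)-w(z')|\le Cm_e.
\end{equation}
Let $z_E$ be the marked vertex of one face of $E$, and put $r(x)=v|_E+w(z_E)(x-x_E)$ on $E$. Let $m_f$ be $|\rho_f(z_f)|$ plus the sum of $m_e$ over the braced edges of the elements adjacent to $f$. By (B) and \eqref{edge}, $h_f|w(z_E)-w(z_f)|+h_f^2|w(z_f)|\le Cm_f$ for these elements. It follows that $|[r](x_f)|\le Cm_f$ on active faces and $h_f|[\nabla r]|\le Cm_f$ on interior faces. Moreover,
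$$
\sum_fh_fm_f^2\le CK^2,\qquad K=S(v,w)+h\|v\|_{1,h}.
$$
On a Dirichlet face of $E$ we have $\|r\|_f^2\le C(h_f^2m_f^2+h\|\nabla r\|_E^2)$. For small $h$, Lemma~\ref{lem:pk} therefore gives $\sum_E\|\nabla r\|_E^2\le CK^2$. Since $[v]=[r](x_f)-[\nabla r\,(x_f-x_E)]$, we conclude that $\|v\|_{1,h}\le CK$. The term $h\|v\|_{1,h}$ is absorbed for small $h$.
\end{proof}

\begin{theorem}\label{thm:wp}
If (H) holds, then \eqref{m1}--\eqref{m3} has a solution, and $\s_h$, $u_h$, and $\g_h|_{\Om_h}$ are unique.
\end{theorem}
\begin{proof}
Give $\X_h$ the $L^2$ norm, $V_h$ the norm $\|\cdot\|_{1,h}$, and the quotient of $\W_h$ by the kernel of $|\cdot|_*$ the norm $|\cdot|_*$. The forms are bounded and $(A\cdot,\cdot)_Q$ is coercive by Lemmas~\ref{lem:dof} and \ref{lem:res}. With \eqref{infsup}, Brezzi's theorem \cite{BBF} gives unique solvability and uniform stability in these norms. By Lemma~\ref{lem:rot}, functions in the kernel of $|\cdot|_*$ vanish on $\Om_h$.
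\end{proof}

\begin{remark}\label{rem:S4}
If there are no free edges, \eqref{infsup} implies the inf-sup condition in the $H(\dvr)\times L^2\times L^2$ norms used in \cite{YY}. Indeed, given $(v,w)$, it provides $\tau\in\X_h$ with $\|\tau\|\le C(\|v\|+\|w\|)$ and $(\dvr\tau,v')+(\tau,w')_Q=(v,v')+(w,w')$ for all $(v',w')$. The choice $v'=h_E^{-3}J_E\dvr\tau$, $w'=0$ gives $\|\dvr\tau\|\le C\|v\|$. Conversely, at a node interior to a free edge, $w$ enters \eqref{res} only through its action on the edge direction. So for $k\ge2$, $\g_h$ is unique if and only if there are no free edges.
\end{remark}

\subsection{Reduction to a cell-based displacement system}

Let $A_{\s\s}$, $A_{\s u}$, and $A_{\s\g}$ be the matrices of $(A\cdot,\cdot)_Q$, $(\dvr\cdot,\cdot)$, and the stress-rotation form in the nodal bases. The matrix $A_{\s\s}$ has one positive definite block per node, and $G=A_{\s\g}A_{\s\s}^{-1}A_{\s\g}^T$ has one $3\times3$ block per node. By the proof of Lemma~\ref{lem:rot}, a block of $G$ can be singular only on a free edge. With the blockwise pseudoinverse $G^+$, local elimination gives
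$$
A_{\s u}\big(A_{\s\s}^{-1}-A_{\s\s}^{-1}A_{\s\g}^TG^+A_{\s\g}A_{\s\s}^{-1}\big)A_{\s u}^T\,u_h=\mathbf f_h,
$$
where $\mathbf f_h$ is the load vector. This system has $3k^3$ unknowns per element and couples only elements with a common vertex. It is symmetric and positive definite, since by Theorem~\ref{thm:infsup} its quadratic form is
$$
\min_{w\in\W_h}\ \sup_{0\ne\tau\in\X_h}\frac{\big((\dvr\tau,v)+(\tau,w)_Q\big)^2}{(A\tau,\tau)_Q}\sim\|v\|_{1,h}^2 .
$$

\section{Error estimates}

We treat two cases together:
$$
s=k\ \text{ on smooth grids},\qquad s=k-1\ge1\ \text{ on general grids}.
$$
We write $A\in W^{j,\infty}_{\Tc_h}$ if the elementwise $W^{j,\infty}$ norms of $A$ are uniformly bounded, and we set $N_j=\|\s\|_j+\|\g\|_j$. For such $A$, $\sum_E\|\nabla u\|_{j,E}^2\le CN_j^2$.

Let $\Pi$ be the canonical $\RT_{k-1}$ interpolant, applied to rows. It satisfies $(\dvr(\tau-\Pi\tau),v)=0$ for $v\in V_h$. On $\X_h$ it is $L^2$-bounded and preserves the divergence. Let $Q_h$ be the projection induced by the $L^2(\Eh)$ projection onto $\Qc_{k-1}$. Then $(u-Q_hu,\dvr\tau)=0$ for $\tau\in\X_h$, and $\|u-Q_hu\|_E\le Ch^k|u|_{k,E}$. Let $I_h$ be a componentwise Cl\'ement interpolant into the continuous mapped $\Qc_k$ space. Since this space contains $\Pc_k$, we have $\|\varphi-I_h\varphi\|\le Ch^j\|\varphi\|_j$ for $1\le j\le k$ on all grids.

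\begin{lemma}\label{lem:approx}
Let $1\le j\le s$. For $u\in H^{j+1}(E,\R^3)$ there is $u_E$ with $\hat u_E\in(\Qc_{k-1}+\Pc_k)^3$ such that
\begin{equation}\label{approx}
\|\nabla(u-u_E)\|_E\le Ch_E^j\|\nabla u\|_{j,E}.
\end{equation}
Also $\|\tau-\Pi\tau\|_E\le Ch_E^j\|\tau\|_{j,E}$ for $\tau\in H^j(E,\M)$. Whenever $\hat u_E\in(\Qc_{k-1}+\Pc_k)^3$,
\begin{equation}\label{exact}
(\nabla u_E,\tau)_{Q,E}=(\nabla u_E,\Pi\tau)_E
\end{equation}
for all $\tau$ in the local stress space.
\end{lemma}
\begin{proof}
On a general grid, every $u_E\in\Pc_{k-1}(E,\R^3)$ is admissible. If $\tau\in\Pc_{k-2}(E,\M)$, then $\hat\tau_1=(\tau\circ F_E)(\partial_2F_E\times\partial_3F_E)$ has degrees at most $(k,k-1,k-1)$, and similarly for the other columns, so $\Pi\tau=\tau$. Both bounds follow from the Bramble--Hilbert lemma on $E$. On a smooth grid the chain rule gives
\begin{equation}\label{scale}
|\hat\tau|_{j,\Eh}\le Ch_E^{j+1/2}\|\tau\|_{j,E},\qquad|\hat u|_{j+1,\Eh}\le Ch_E^{j-1/2}\|\nabla u\|_{j,E},\qquad j\le k+1,
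\end{equation}
and we apply the Bramble--Hilbert lemma on $\Eh$.

For \eqref{exact}, note that $J_E\nabla u_E:\tau=\sum_i\partial_i\hat u_E\cdot\hat\tau_i$. If $\hat u_E\in(\Qc_{k-1})^3$, the quadrature is exact by \ref{E1}, and the integrals are interior moments preserved by $\Pi$. The remaining functions are spanned by $\hat u_E=L_k(\xh_i)a$ with $a\in\R^3$. Since $L_k'$ vanishes on $Z$, the quadrature then involves only the means of $\hat\tau_i$ over the faces $\xh_i=\pm1$. We may therefore replace $\tau$ by $\Pi\tau$, for which the quadrature is exact.
\end{proof}

The errors $e_\s=\Pi\s-\s_h$, $e_u=Q_hu-u_h$, and $e_\g=I_h\g-\g_h$ satisfy
\begin{equation}\label{erreq}
(Ae_\s,\tau)_Q+(e_u,\dvr\tau)+(e_\g,\tau)_Q=R_1(\tau),\qquad\dvr e_\s=0,\qquad(e_\s,w)_Q=R_2(w)
\end{equation}
for $\tau\in\X_h$ and $w\in\W_h$, where
$$
R_1(\tau)=(A\Pi\s+I_h\g,\tau)_Q+(u,\dvr\tau),\qquad R_2(w)=(\Pi\s,w)_Q.
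$$

\begin{lemma}\label{lem:cons}
If $1\le j\le s$ and $A\in W^{j,\infty}_{\Tc_h}$, then
$$
|R_1(\tau)|\le Ch^jN_j\|\tau\|,\qquad|R_2(w)|\le Ch^jN_j|w|_*.
$$
\end{lemma}
\begin{proof}
We have $(u,\dvr\tau)=-(\nabla u,\Pi\tau)$, so \eqref{exact} gives
$$
R_1(\tau)=\sum_E\big((A\Pi\s+I_h\g-\nabla u_E,\tau)_{Q,E}-(\nabla(u-u_E),\Pi\tau)_E\big).
$$
Replace $A$ on $E$ by a polynomial, with uniform error $O(h^j)$. The first factor becomes discrete, so \eqref{nodal} bounds its quadrature seminorm by its $L^2$ norm. The estimate of $R_1$ now follows from $\nabla u=A\s+\g$ and the approximation bounds.

For a node $z$, let $P_z$ be the orthogonal projection of $\R^3$ onto the vectors tangent to all Neumann faces containing $z$. If there are none, $P_z=I$. The symmetric nodal values $P_z\,I_h\s(z)\,P_z$ define a stress $\tilde\s\in\X_h$. Since $\partial\Om$ has finitely many normals, every symmetric matrix $B$ satisfies
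$$
|B-P_zBP_z|\le2|B(I-P_z)|\le C\sum_{f\ni z,\ f\text{ Neumann}}|Bn_f|.
$$
On these faces $(\Pi\s)n_f=0$. Hence $\|I_h\s-\tilde\s\|_Q\le C\|I_h\s-\Pi\s\|_Q$, and so $\|\Pi\s-\tilde\s\|\le Ch^j\|\s\|_j$. Finally, $|R_2(w)|=|(\Pi\s-\tilde\s,w)_Q|\le\|\Pi\s-\tilde\s\|\,|w|_*$.
\end{proof}

We call problem \eqref{weak} \emph{$H^2$-regular} if $N_1\le C\|\mathbf f\|$ for every load.

\begin{theorem}\label{thm:error}
Let (H) hold, let $A\in W^{s,\infty}_{\Tc_h}$, and let the norms of the solution that appear below be finite. Every solution of \eqref{m1}--\eqref{m3} satisfies
\begin{equation}\label{est1}
\|\s-\s_h\|+\|Q_hu-u_h\|_{1,h}+\|\g-\g_h\|_{\Om_h}\le Ch^s\big(\|\s\|_s+\|\g\|_s\big).
\end{equation}
On smooth grids,
\begin{equation}\label{est2}
\|u-u_h\|+\|\dvr(\s-\s_h)\|\le Ch^k\big(\|\s\|_k+\|\g\|_k+\|\dvr\s\|_k\big).
\end{equation}
If $A\in W^{s+1,\infty}_{\Tc_h}$ and the problem is $H^2$-regular, then
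\begin{equation}\label{est3}
\|Q_hu-u_h\|\le Ch^{s+1}\big(\|\s\|_{s+1}+\|\g\|_{s+1}\big).
\end{equation}
In that case $\|u-u_h\|\le Ch^k(\|\s\|_k+\|\g\|_k)$ also on general grids.
\end{theorem}
\begin{proof}
Apply the stability bound from the proof of Theorem~\ref{thm:wp} to \eqref{erreq}. With Lemma~\ref{lem:cons},
\begin{equation}\label{energy}
\|e_\s\|+\|e_u\|_{1,h}+|e_\g|_*\le Ch^sN_s.
\end{equation}
Lemmas~\ref{lem:pk} and \ref{lem:rot} and the approximation bounds give \eqref{est1} and the displacement part of \eqref{est2}. For the divergence, $J_E\dvr\s_h=Q_h(J_E\dvr\s)$, and we apply the Bramble--Hilbert lemma on $\Eh$.

To prove \eqref{est3}, let $(\psi,\phi,\zeta)$ solve \eqref{weak} with load $e_u$, and let $R_1^*$ and $R_2^*$ be its consistency errors. Take $\tau=\Pi\psi$ and $w=I_h\zeta$ in \eqref{erreq}. Since $R_1^*(e_\s)=(A\Pi\psi+I_h\zeta,e_\s)_Q$, we obtain
\begin{equation}\label{dual}
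\|e_u\|^2=R_1(\Pi\psi)+R_2(I_h\zeta)-R_1^*(e_\s)-R_2^*(e_\g).
\end{equation}
Call a term \emph{negligible} if it is bounded by $Ch^{s+1}N_{s+1}\|e_u\|$. The last two terms are negligible by \eqref{energy} and Lemma~\ref{lem:cons} with $j=1$. Let $\Ec(\cdot,\cdot)=(\cdot,\cdot)_Q-(\cdot,\cdot)$ be the quadrature error, with element contributions $\Ec_E$. Since $\s$ is symmetric, the first two terms add up to
\begin{equation}\label{three}
(\Pi\s-\s,A\Pi\psi+I_h\zeta)_Q+(I_h\g-\g,\Pi\psi)_Q+\Ec(\nabla u,\Pi\psi).
\end{equation}
By \eqref{nodal}, the functions $\Pi\s-\s$, $I_h\g-\g$, and $\nabla(u-u_E)$ have quadrature seminorms at most $Ch^sN_{s+1}$. The middle term of \eqref{three} involves only the skew part of $\Pi\psi$, whose norm is at most $Ch\|e_u\|$, so it is negligible.

Next let $c_E$ and $\psi_E$ be discrete first order approximations of $\nabla\phi$ and $\psi$ on $E$, with $\Pi\psi_E=\psi_E$. By \eqref{exact}, $\Ec_E(\nabla u,\Pi\psi-\psi_E)=\Ec_E(\nabla(u-u_E),\Pi\psi-\psi_E)$. Also $A\Pi\psi+I_h\zeta-c_E$ has quadrature seminorm at most $Ch\|e_u\|$, as in the proof of Lemma~\ref{lem:cons}. Up to negligible terms, \eqref{three} therefore equals
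\begin{equation}\label{last}
\sum_E\big((\Pi\s-\s,c_E)_{Q,E}+\Ec_E(\nabla u,\psi_E)\big).
\end{equation}

On a general grid, take $c_E$ and $\psi_E$ to be the element means. Since $k\ge2$, $c_E$ is the gradient of a local displacement function, so $(\Pi\s,c_E)_{Q,E}=(\Pi\s,c_E)_E=(\s,c_E)_E$. The first term in \eqref{last} is thus $-\Ec_E(\s,c_E)$. For $p\in\Pc_{k-1}$ we have $J_E\,p\circ F_E\in\Qc_{k+1}\subset\Qc_{2k-1}$, so $\Ec_E(p,1)=0$. By the Bramble--Hilbert lemma on $E$, \eqref{last} is negligible.

On a smooth grid, take $c_E=\hat c\,DF_E^{-1}$ and $\psi_E=J_E^{-1}\hat\psi_0DF_E^T$, where the constant matrices $\hat c$ and $\hat\psi_0$ reproduce the element means at $\xh=0$. The two terms in \eqref{last} become the reference quadrature of $(\hat\Pi\hat\s-\hat\s):\hat c$ and the reference quadrature error of $\hat\nabla\hat u:\hat\psi_0$. The second vanishes if $\hat\nabla\hat u$ has entries in $\Pc_k$. The first vanishes if $\hat\s$ does, because
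\begin{equation}\label{Pk}
(\Pc_k)^3\subset\RT_{k-1}+\operatorname{span}\{L_k(\xh_i)\mathbf e_j:i\ne j\},
\end{equation}
and both $\hat\Pi$ and the quadrature annihilate the added fields. By the Bramble--Hilbert lemma on $\Eh$ and \eqref{scale} with $j=k+1$, \eqref{last} is again negligible. This proves \eqref{est3}, and the last claim follows from the bound on $u-Q_hu$.
\end{proof}

Piola-mapped spaces are known to lose accuracy on general hexahedra \cite{FGM,ABB}. We check that the enhancement does not prevent this, so that the stress order in \eqref{est1} is optimal.

\begin{theorem}\label{thm:sharp}
Let $k\ge2$. There are shape-regular grids of the unit cube with $h\to0$ and a smooth solution of \eqref{weak} such that $\inf_{\tau\in\X_h}\|\s-\tau\|\ge ch^{k-1}$.
\end{theorem}
\begin{proof}
Divide $\Om$ into cubes of side $8a$, and split each into a concentric cube of side $4a$ and six frusta. In the cube with center $x_0$, one frustum $E$ has
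$$
F_E(\xh)=x_0+a(3+\xh_3)(\xh_1,\xh_2,1)^T,\qquad J_E=a^3(3+\xh_3)^2.
$$
Let $A=I$ and let $u\in C_0^\infty(\Om,\R^3)$ equal $(x_3^k,0,0)^T$ on a ball. Suppose $E$ lies in this ball and $\tau\in\X_h$. By \ref{E1}, the coefficient of $\xh_3^k$ in the first component of $\dvr(\hat\s-\hat\tau)$ is $\frac12k(k-1)a^{k+1}$. As $\hat\s-\hat\tau$ lies in a fixed polynomial space, $\|\s-\tau\|_E^2\sim a^{-1}\|\hat\s-\hat\tau\|_{\Eh}^2\ge ca^{2k+1}$. There are at least $ca^{-3}$ such elements.
\end{proof}

\section{Nearly incompressible materials}

Fix $\mu>0$, let $\lambda\ge0$, and write $\dev\tau=\tau-\frac13(\tr\tau)I$. The isotropic compliance is
$$
A\tau=\frac1{2\mu}\big(\tau-\theta(\tr\tau)I\big)=\frac1{2\mu}\dev\tau+\kappa(\tr\tau)I,\qquad\theta=\frac{\lambda}{2\mu+3\lambda},\quad\kappa=\frac1{3(2\mu+3\lambda)}.
$$
In this section constants are independent of $\lambda$. This is already true in Theorem~\ref{thm:infsup}, in Lemma~\ref{lem:cons}, and in the estimate of \eqref{three}, none of which uses a lower bound on $A$. We recall that the divergence has a bounded right inverse from $L^2(\Om)$ into $H^1_D=\{y\in H^1(\Om,\R^3):y=0\text{ on }\Gd\}$, restricted to functions of mean zero if $\Gn=\emptyset$ \cite{Galdi}.

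\subsection{Parallelepiped grids}

Let $\bar\s_h$ be the $(\cdot,\cdot)_Q$-projection of $\s_h$ onto the piecewise mapped $\Qc_{k-1}$ matrices. For $k=1$ it is the average of the eight vertex values on each element.

\begin{theorem}\label{thm:lock}
Let (H) hold and let every $F_E$ be affine. Then, uniformly in $\lambda$,
$$
\|\s-\bar\s_h\|+\|u-u_h\|+\|\g-\g_h\|_{\Om_h}\le Ch^k\big(\|\s\|_k+\|\g\|_k\big).
$$
If the $H^2$-regularity is uniform in $\lambda$, then so is \eqref{est3} with $s=k$.
\end{theorem}
\begin{proof}
Put $|\tau|_A^2=(A\tau,\tau)_Q$. For a continuous mapped $\Qc_k$ function $q$ that vanishes on $\Gn$, let $\tau_q\in\X_h$ have the nodal values $q(z)I$. Every $\tau\in\X_h$ splits as
\begin{equation}\label{split}
\tau=\tau'+\tau_q,\qquad\|\tau'\|+\kappa\|q\|\le C|\tau|_A.
\end{equation}
To see this, set $q(z)=0$ on $\bar\Gamma_N$, and elsewhere $q(z)=\frac13\tr\tau|_E(z)$ for some $E\ni z$. Continuity of $\tau n$ and the Neumann condition bound the nodal jumps of $\tr\tau$, and its values on Neumann faces, by the nodal values of $\dev\tau$. Hence $\|\tau'\|\le C\|\dev\tau\|_Q$, and clearly $\|q\|\le C\|\tr\tau\|_Q$.

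Formula \eqref{sbp} uses only nodal values, and on a parallelepiped it also holds for the field $qI$. Therefore $(\dvr\tau_q,v)=(\nabla q,v)$ for $v\in V_h$. Let $y\in H^1_D$ and let $\Pi y$ be its Raviart--Thomas interpolant. In Piola coordinates, the $j$-th component of $\Pi y-Q_h\Pi y$ is $L_k(\xh_j)$ times a function of the other variables, so it is orthogonal to $\partial_j\hat q$. Thus
\begin{equation}\label{commute}
(\dvr\tau_q,Q_h\Pi y)=(\nabla q,\Pi y)=-(q,Q_h\dvr y).
\end{equation}
By \eqref{Pk}, $Q_h\Pi=Q_h$ on $(\Pc_k)^3$. Scaling and the Bramble--Hilbert lemma give
\begin{equation}\label{close}
\|Q_h\Pi y-Q_hy\|_{1,h}\le Ch^j|y|_{j+1}\quad(0\le j\le k),\qquad\|Q_h\Pi y\|_{1,h}\le C\|y\|_1.
\end{equation}

Define $\tilde R(\tau)=R_1(\tau)+(Q_h\Pi u-Q_hu,\dvr\tau)$. By Lemmas~\ref{lem:res} and \ref{lem:cons} and \eqref{close}, $|\tilde R(\tau)|\le Ch^jN_j\|\tau\|$ for $1\le j\le k$. Since $\dvr u=3\kappa\tr\s$, \eqref{commute} gives
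\begin{equation}\label{Rq}
\tilde R(\tau_q)=3\kappa(\tr\Pi\s-Q_h\tr\s,q)_Q.
\end{equation}
Applying these two facts to the splitting \eqref{split}, we obtain
\begin{equation}\label{RA}
|R_1(\tau)|=|\tilde R(\tau)|\le Ch^jN_j|\tau|_A\qquad\text{if }\dvr\tau=0.
\end{equation}

By \eqref{infsup} and Lemma~\ref{lem:cons}, there is a divergence-free $e_0\in\X_h$ with $(e_0,\cdot)_Q=R_2$ on $\W_h$ and $\|e_0\|\le Ch^kN_k$. Testing \eqref{erreq} with $e_\s-e_0$ and using \eqref{RA} gives $|e_\s|_A\le Ch^kN_k$. Then \eqref{erreq} and \eqref{infsup} give $\|e_u\|_{1,h}+|e_\g|_*\le Ch^kN_k$. This proves the displacement and rotation bounds. In \eqref{dual}, we estimate $R_1^*(e_\s)$ by \eqref{RA} with $j=1$ and obtain \eqref{est3}.

For the stress, split $e_\s=\tau'+\tau_q$ as in \eqref{split}. The projection of $\tau_q$ is $(Q_hq)I$, so it remains to bound $Q_hq$. Let $q_0$ be its mean if $\Gn=\emptyset$, and zero otherwise. Choose $y\in H^1_D$ with $\dvr y=Q_hq-q_0$ and $\|y\|_1\le C\|Q_hq-q_0\|$. By \eqref{commute}, \eqref{close}, and $\dvr e_\s=0$,
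$$
\|Q_hq-q_0\|^2=(\dvr\tau',Q_h\Pi y)\le Ch^kN_k\|Q_hq-q_0\|.
$$
If $\Gn=\emptyset$, take $\tau=I$ in \eqref{erreq} and use \eqref{Rq}. This gives $(\tr e_\s,1)_Q=(\tr\Pi\s-Q_h\tr\s,1)_Q$, and hence $|q_0|\le Ch^kN_k$.
\end{proof}

\begin{remark}
Uniform coercivity on the kernel is not available here. On a cuboid grid of a box with $\Gn=\emptyset$, take $\hat q=\pm L_k(\xh_1)L_k(\xh_2)$, with signs that make $q$ continuous. Then $\tau_q$ is divergence-free and weakly symmetric, while $|\tau_q|_A^2\sim\kappa\|\tau_q\|^2$. The projection defining $\bar\s_h$ removes this mode.
\end{remark}

\subsection{A variant for general hexahedral grids}

Let $P_h$ be the $(\cdot,\cdot)_Q$-projection onto the piecewise $\Pc_{s-1}$ functions of the physical variables. In \eqref{m1}, replace $A$ by
\begin{equation}\label{Ah}
A_h\tau=\frac1{2\mu}\big(\tau-\theta(P_h\tr\tau)I\big).
\end{equation}
If $P_h\tr\s_h$ is kept as an additional cell unknown, stress and rotation can still be eliminated node by node. The reduced system is symmetric and has the same stencil, but it is no longer positive definite.

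\begin{theorem}\label{thm:variant}
Let (H) hold and let $h$ be sufficiently small, independently of $\lambda$. For the variant \eqref{Ah}, estimates \eqref{est1} and \eqref{est2} hold uniformly in $\lambda$. So does \eqref{est3} if the $H^2$-regularity is uniform.
\end{theorem}
\begin{proof}
Let $\tau\in\X_h$ be divergence-free, and set $q=\frac13P_h\tr\tau$ and $|\tau|_h^2=(A_h\tau,\tau)_Q$. Since $\theta<\frac13$, we have $2\mu|\tau|_h^2\ge\|\tau-qI\|_Q^2$. Lemma~\ref{lem:approx} and an inverse inequality give $\|qI-\Pi(qI)\|_E\le Ch_E^s\|q\|_{s-1,E}\le Ch\|q\|_E$. Applying Lemma~\ref{lem:dof} to $\tau-\Pi(qI)$ on each element, we find
$$
\|\dev\tau\|\le\|\tau-qI\|\le C\big(|\tau|_h+h\|\tau\|\big).
$$
For $y\in H^1_D$ we have $(\tr\tau,\dvr y)=-3(\dev\tau,\nabla y)$. Hence $\|\tau\|\le C(\|\dev\tau\|+|(\tr\tau,1)|)$, where the last term is needed only if $\Gn=\emptyset$. For piecewise $\Pc_{s-1}$ functions $p$, the error $\Ec(p,1)$ is zero if $k\ge2$ and is $O(h\|p\|)$ if $k=1$. For small $h$ we conclude that
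\begin{equation}\label{coer}
\|\tau\|\le C\big(|\tau|_h+|(\tr\tau,1)_Q|\big),
\end{equation}
again with the last term only if $\Gn=\emptyset$.

In that case, the stress with nodal values $I$ is divergence-free. Indeed, it equals $I$ if $k\ge2$, and it has the same normal traces as $I$ if $k=1$. Testing with it gives $(\tr\s_h,1)_Q=0$, and \eqref{weak} gives $(\tr\s,1)=0$. Inserting a piecewise $\Pc_{s-1}$ approximation of $\tr\s$, we obtain $|(\tr e_\s,1)_Q|\le Ch^sN_s$.

Replacing $A$ by $A_h$ adds to $R_1(\tau)$ the term
$$
\frac{\theta}{2\mu}\big((I-P_h)\tr\Pi\s,(I-P_h)\tr\tau\big)_Q .
$$
It is bounded by $Ch^jN_j\|\tau\|$ for $1\le j\le s$, and by $Ch^{s+1}N_s\|\psi\|_1$ for $\tau=\Pi\psi$. Test the error equation with $e_\s-e_0$ as in the previous proof, and use \eqref{coer} and \eqref{infsup}. This gives \eqref{energy} uniformly in $\lambda$. The rest of the proof of Theorem~\ref{thm:error} is unchanged.
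\end{proof}

\section{The lowest order spaces without quadrature}

We combine Theorem~\ref{thm:infsup} with the macroelement technique of \cite{Stenberg84}. The grid conditions below hold, for example, on every sufficiently fine cuboid grid of a box, whatever $\Gn$ is.

\begin{theorem}\label{thm:noquad}
Let $k=1$, let (H) hold, and let $\Tc_h$ be a cuboid grid in which every element lies in a $3\times3\times3$ block of elements. Then
$$
\|v\|_{1,h}+\|w\|\le C\sup_{0\ne\tau\in\X_h}\frac{(\dvr\tau,v)+(\tau,w)}{\|\tau\|}\qquad\forall(v,w)\in V_h\times\W_h.
$$
As in Remark~\ref{rem:S4}, the inf-sup condition in the $H(\dvr)\times L^2\times L^2$ norms follows.
\end{theorem}
\begin{proof}
Write the coordinates as $x,y,z$. We first show that $w$ is constant on a block if it is orthogonal to all divergence-free stresses with zero traction on the boundary of the block. The reference space $\ERT_0$ contains the divergence-free fields
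$$
\Big(\tfrac{(1+x)y}2,\ \tfrac{1-y^2}4,\ 0\Big),\qquad\Big(\tfrac{(1+x)yz}2,\ \tfrac{(1-y^2)z}8,\ \tfrac{y(1-z^2)}8\Big),
$$
whose normal traces vanish except on $x=1$. Take a face $x=x_f$ inside the block, between elements of widths $2a$ and $2a'$. On the line through their centers, set
$$
M_xg=a\,g(x_f-\tfrac23a)+a'g(x_f+\tfrac23a'),\qquad D_xg=g(x_f+a')-g(x_f-a).
$$
Extend the two fields across the face by reflection, keeping the normal component continuous. Integration against a row $W$ of $w$ gives
$$
M_x\partial_yW_1=D_xW_2,\qquad 2M_x\partial_y\partial_zW_1=D_x(\partial_zW_2+\partial_yW_3).
$$
With $(p_1,p_2,p_3)=(w_{32},w_{13},w_{21})$, these imply
\begin{gather}
D_xp_3=0,\qquad M_x\partial_yp_3=0,\qquad M_x\partial_yp_2=-D_xp_1,\label{nq1}\\
D_x\partial_zp_3=D_x\partial_yp_2,\qquad2M_x\partial_y\partial_zp_3=-D_x\partial_yp_1,\label{nq2}
\end{gather}
and the same relations hold after any permutation of the coordinates.

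We need a planar fact: a continuous piecewise bilinear $g$ on a $3\times3$ grid with $D_xg=D_yg=M_x\partial_yg=M_y\partial_xg=0$ is constant. After subtracting the common center value, its vertex values have the form $g_{ij}=(-1)^{i+j}(\xi_i+\eta_j)$. The operator $M_x$ maps the function with vertex values $(-1)^i$ to $(-1)^i(a+a')/3$. Hence $M_x\partial_yg=0$ makes $\eta_j+\eta_{j+1}$ independent of $j$, and similarly for $\xi$. So $g_{ij}=c_0(-1)^{i+j}+c_1(-1)^i+c_2(-1)^j$. The same equation now reads $c_0(-1)^i+3c_2=0$ for $i=1,2$. Thus $c_0=c_2=0$, and likewise $c_1=0$.

By this fact and \eqref{nq1}, each $p_i$ is constant on every element midplane normal to the $i$-th axis. Let $g=\partial_zp_3$ on one horizontal layer. The second relation in \eqref{nq2} and its permutation give $M_x\partial_yg=M_y\partial_xg=0$. For a fixed interior plane $x=x_f$, regard $\chi=D_xg$ as a function of $y$, so that $M_y\chi=0$. Let $y_j$ and $b_j$ be the midpoints and half-lengths of the three $y$-intervals. The function $D_xp_2$ vanishes at every $y_j$, so the first relation in \eqref{nq2} gives $b_j\chi(y_j)+b_{j+1}\chi(y_{j+1})=0$. At the grid point $y_*$ between $y_j$ and $y_{j+1}$,
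$$
0=M_y\chi=\tfrac23\big(b_j\chi(y_j)+b_{j+1}\chi(y_{j+1})\big)+\tfrac13(b_j+b_{j+1})\chi(y_*).
$$
Thus $\chi$ vanishes on the middle interval, and hence at all three midpoints. So $D_xg=0$, likewise $D_yg=0$, and $g$ is constant by the planar fact. Each $p_i$ therefore depends only on the $i$-th variable. The last relation in \eqref{nq1} and its permutations show that $\partial_xp_1$, $\partial_yp_2$, and $\partial_zp_3$ are constants with pairwise sums zero. They vanish, so $w$ is constant on the block.

Let $S_0$ be the supremum in the theorem. Constant $w$ are orthogonal to the stresses just used, and the rescaled blocks form a compact family. Scaling and summation over the blocks, which have bounded overlap, give $\sum_Eh_E^2\|\nabla w\|_E^2\le CS_0^2$. By \eqref{exact}, $(\tau,w_0)_Q=(\Pi\tau,w_0)$ for piecewise constant $w_0$. Hence $|(\tau,w)_Q-(\Pi\tau,w)|\le CS_0\|\tau\|$, and so $S(v,w)\le CS_0$. Theorem~\ref{thm:infsup} now bounds $\|v\|_{1,h}$ and $\|w\|_{\Om_h}$. The central element of every block lies in $\Om_h$, so the Poincar\'e inequality on the blocks bounds $\|w\|$.
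\end{proof}

\section{Conclusion}

The MSMFE-1 method of \cite{YY} is the first member of a family of methods of every order on hexahedral grids, each of which reduces to a symmetric positive definite displacement system. For $k\ge2$ stability requires only shape regularity, and the stress and displacement converge at the best rates their spaces allow. The estimates are uniform in the incompressible limit on parallelepipeds, after a local projection of the stress, and on general hexahedra for a variant with a cell pressure. We have not determined whether the unmodified method is uniform in $\lambda$ on non-affine grids, nor how the constants depend on $k$. For $k=1$ we make no claim on non-smooth grids.

\end{document}
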